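\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\DeclareMathOperator{\Log}{Log}

\title[Analytic continuation of the Lerch zeta function]
{The Lerch Zeta Function: A Short Proof of the Analytic Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35}
\keywords{Lerch zeta function, monodromy, Lindel\"of integral}

\begin{document}

\begin{abstract}
Lagarias and Li proved that the Lerch zeta function
$\zeta(s,a,c)=\sum_{n\ge 0}e^{2\pi ina}(n+c)^{-s}$ continues to a multivalued
holomorphic function on
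$\CC\times(\CC\smallsetminus\ZZ)\times(\CC\smallsetminus\ZZ_{\le 0})$
which is single-valued on the maximal abelian cover, and they found its
monodromy. We deduce these results from one finite identity, in which the only
multivalued quantities are logarithms of linear functions. The identity follows
from one residue calculation and a finite geometric sum. The functional
equation is not used.
\end{abstract}

\maketitle

\section{Introduction}

For $\Im(a)>0$, $\Re(c)>0$ and any complex $s$, the series
\begin{equation}\label{series}
\zeta(s,a,c):=\sum_{n=0}^{\infty}\frac{e^{2\pi ina}}{(n+c)^{s}}
\end{equation}
converges, and its sum is the \emph{Lerch zeta function}, studied by Lipschitz
\cite{Li57} and Lerch \cite{Le87}. Its multivalued structure in three complex
variables was determined by Lagarias and Li \cite{LL2}. They continued it over
the two manifolds
\begin{align*}
\sM&:=\CC\times(\CC\smallsetminus\ZZ)\times(\CC\smallsetminus\ZZ),\\
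\sM^{\#}&:=\CC\times(\CC\smallsetminus\ZZ)\times(\CC\smallsetminus\ZZ_{\le 0}),
\end{align*}
and proved that in each case it is single-valued on the maximal abelian cover.
The purpose of this paper is to give a short proof of their theorem, together
with their formulas for the monodromy. There are two steps.

First, for each $N\ge1$ we write $\zeta(s,a,c)$ as the sum of the first $N$ terms
of \eqref{series}, of $2N-1$ incomplete gamma terms, and of a remainder. Each of
the explicit terms is branched along a single hyperplane $c=-n$ or $a=k$ of a
convex domain $\sB_N$, and the remainder is holomorphic on all of $\sB_N$. These
domains increase to $\CC^3$.

Second, any path in $\sM^{\#}$ lies in some $\sB_N$, so to continue $\zeta$ along
it we need only continue finitely many logarithms. A loop acts on a logarithm
through a winding number, and this is why the monodromy is abelian.

Continuations to cut domains were given by Barnes \cite{Ba06}, by Kanemitsu,
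Katsurada and Yoshimoto \cite{KKY00}, and, after \cite{LL2}, by Kozuma
\cite{Ko22}. Kozuma splits the Mellin integral for $\zeta$ in two, subtracts a
Taylor polynomial in one part and deforms the contour in the other. He notes that
the cut domains can be glued, but his continuation theorems do not give the
monodromy functions or the abelian cover. The closest precedent for our strategy
is the work of Costin and Garoufalidis \cite{CG09} on the polylogarithm, the case
$c=1$. For non-integral $s$ with $\Re(s)<0$ they observe that the monodromy can
be read off from an infinite sum of elementary branched terms. That sum diverges
when $c$ is not real (see \S5), and our identity is a finite substitute for it.

The tools we use are classical. The integral in Lemma~\ref{lindelof} is
Lindel\"of's \cite{Lin05}, and Berndt \cite{Be72} used a contour integral of this
kind to prove Lerch's functional equation. Expanding its kernel in a geometric
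series is the standard link between the Abel--Plana and Poisson summation
formulas, cf.\ \cite{BFSS11}. For $N=1$ our identity is a variant of the
Abel--Plana formula for $\zeta$ in \cite[\S1.11]{Er53}, where the singular part
at $a=0$ is also found. Olde Daalhuis \cite{OD24} extracts a different finite sum
of incomplete gamma functions from Lindel\"of's integral, by partial fractions,
to obtain asymptotic expansions. Splitting off initial terms of \eqref{series} to
treat the variable $c$ is done in \cite{LL2} as well. The contribution here is to
combine these devices so that one formula controls every sheet in all three
variables.

\section{Summary of results}

The series \eqref{series} is holomorphic on
$\sU:=\CC\times\{\Im(a)>0\}\times\{\Re(c)>0\}$. Lemma~\ref{lindelof} below
extends it from $\sU\cap\sW$ to the convex domain
\[
\sW:=\CC\times\{0<\Re(a)<1\}\times\{\Re(c)>0\}.
\]
This fixes a germ of $\zeta$ at the base point
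$\bx_0:=(\frac12,\frac12,\frac12)$, the same germ as in \cite{LL2}. The main
theorem is the following, which comprises Theorems 2.2 and 2.3 of \cite{LL2}.

\begin{theorem}[Analytic Continuation]\label{main}
Let $\sX$ be $\sM$ or $\sM^{\#}$. The germ of $\zeta$ at $\bx_0$ continues
analytically along every path $\gamma$ in $\sX$ starting at $\bx_0$, and so
defines a holomorphic function $Z([\gamma])$ on the universal cover of $\sX$.
This function descends to the maximal abelian cover of $\sX$.
\end{theorem}

Let $\tau$ be a loop in $\sX$ based at $\bx_0$, and let $\tau\gamma$ mean $\tau$
followed by $\gamma$. The \emph{monodromy function} of $\tau$ is
\[
M_{[\tau]}(Z)([\gamma]):=Z([\tau\gamma])-Z([\gamma]).
\]
For $k\in\ZZ$ let $p_k$ be the winding number of the $a$-coordinate of $\tau$
about $k$, and for $n\ge0$ let $q_n$ be the winding number of its $c$-coordinate
about $-n$. Only finitely many of these are nonzero. Put
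\[
e(x):=e^{2\pi ix},\qquad \lambda_k:=2\pi i(k-a).
\]

\begin{theorem}[Monodromy Functions]\label{mono}
The function $M_{[\tau]}(Z)$ is the analytic continuation from $\sW$ of
\begin{equation}\label{monoformula}
\sum_{k\in\ZZ}\bigl(e(p_ks)-1\bigr)\Gamma(1-s)\,\lambda_k^{s-1}e^{\lambda_kc}
+\sum_{n\ge0}\bigl(e(-q_ns)-1\bigr)\frac{e(na)}{(n+c)^{s}} .
\end{equation}
\end{theorem}

Here $(e(ps)-1)\Gamma(1-s)$ is entire in $s$ for each $p\in\ZZ$.
Formula \eqref{monoformula} contains Theorems 4.5 and 4.6 of \cite{LL2}, as we
check at the end of \S4.

The proof in \cite{LL2} treats the variables in turn. It continues in $a$ with a
family of indented contours, and reaches $\Re(s)\le0$ through the functional
equation, which is first extended to complex $a$ and $c$. It passes from
generators of the fundamental group to all loops by a cocycle identity and an
induction on word length. A further argument, with a differential-difference
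equation, fills in the hyperplanes $c=1,2,\dots$. Here these steps are all
replaced by the identity \eqref{key}. We prove it in \S3 and deduce both theorems
in \S4. The proofs assume only basic complex analysis and the standard properties
of $\Gamma(s)$.

\medskip
\paragraph{\bf Notation.}
$\Log$ is the principal logarithm on $\CC\smallsetminus(-\infty,0]$, and powers
are formed with it unless another branch is specified. On $\sW$ we have
$\Im(\lambda_k)\ne0$, so $\Log\lambda_k$ is holomorphic there.

\section{A finite decomposition}

Fix an integer $N\ge1$, and set
\[
h:=N-\tfrac12,\qquad f(x):=e(ax)(x+c)^{-s}.
\]
We begin with two known facts, with their proofs.

\begin{lemma}[Lindel\"of Integral]\label{lindelof}
On $\sU\cap\sW$ we have
\begin{equation}\label{lind}
\zeta(s,a,c)=\sum_{n=0}^{N-1}f(n)
+\int_{h-i\infty}^{h+i\infty}\frac{f(x)}{1-e(x)}\,dx .
\end{equation}
The right side is holomorphic on $\sW$, and so continues $\zeta$ to $\sW$.
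\end{lemma}

\begin{proof}
Let $x=u+iv$ have $u\ge h$ and lie at distance at least $\frac12$ from $\ZZ$.
Then $|1-e(x)|$ is at least an absolute positive constant times
$\max(1,e^{-2\pi v})$. Hence
\[
\left|\frac{f(x)}{1-e(x)}\right|\le C(1+|x|)^{C}e^{-2\pi(u\,\Im(a)+\delta|v|)},
\qquad \delta:=\min(\Re(a),1-\Re(a)),
\]
with $C$ locally uniform on $\sW$. Taking $u=h$ shows that the integral is
holomorphic on $\sW$. If $\Im(a)>0$, close the contour to the right by the
semicircles $|x-h|=m$, $m=1,2,\dots$. They stay at distance at least $\frac12$
from $\ZZ$, so their contribution tends to $0$. The contours run clockwise and
the residue at an integer $n\ge N$ is $-f(n)/2\pi i$, so the integral equals
$\sum_{n\ge N}f(n)$.
\end{proof}

The \emph{incomplete gamma function}
\[
\Gamma(1-s,z):=\int_0^\infty(z+t)^{-s}e^{-z-t}\,dt
\]
is holomorphic for $s\in\CC$ and $z\notin(-\infty,0]$, and its $z$-derivative is
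$-z^{-s}e^{-z}$.

\begin{lemma}[Incomplete Gamma Function]\label{gamma}
There is an entire function $E(s,w)$ on $\CC^2$ with
$E(s,\Log z)=z^{s-1}\Gamma(1-s,z)$. For $p\in\ZZ$ it satisfies
\begin{equation}\label{period}
E(s,w+2\pi ip)-E(s,w)=\bigl(e(ps)-1\bigr)\Gamma(1-s)\,e^{(s-1)w}.
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
E(s,w):=e^{(s-1)w}\Bigl(\Gamma(1-s,1)-\int_0^w\exp\bigl((1-s)y-e^y\bigr)\,dy\Bigr).
\]
For $|\Im(w)|<\pi$ the bracket equals $\Gamma(1-s,e^w)$, since the two have the
same $w$-derivative and agree at $w=0$. For $\Re(s)<1$ and real $w$, splitting
Euler's integral for $\Gamma(1-s)$ at $e^w$ gives
\[
E(s,w)=\Gamma(1-s)\,e^{(s-1)w}-\int_0^1t^{-s}\exp(-te^w)\,dt .
\]
Both sides are entire in $w$, so this holds for all $w$. The last integral has
period $2\pi i$. This proves \eqref{period} for $\Re(s)<1$, and hence for all
$s$.
\end{proof}

\begin{theorem}[Finite Decomposition]\label{decomp}
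There is a function $R_N$, holomorphic on
\[
\sB_N:=\CC\times\{|\Re(a)|<N\}\times\{\Re(c)>-h\},
\]
such that on $\sW$
\begin{equation}\label{key}
\begin{split}
\zeta(s,a,c)={}&R_N(s,a,c)+\sum_{n=0}^{N-1}e(na)\,e^{-s\Log(c+n)}\\
&+(c+h)^{1-s}\sum_{|k|<N}e^{\lambda_kc}\,
E\bigl(s,\Log\lambda_k+\Log(c+h)\bigr).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let $L_\pm$ be the ray $x=h\pm it$, $t\ge0$, oriented away from $h$, and define
\[
R_N(s,a,c):=\int_{L_+}f(x)\frac{e(Nx)}{1-e(x)}\,dx
+\int_{L_-}f(x)\frac{e(-Nx)}{1-e(-x)}\,dx .
\]
On $L_\pm$ we have $e(\pm x)=-e^{-2\pi t}$, so the integrand has modulus at most
\[
|(x+c)^{-s}|\;e^{-2\pi h\,\Im(a)}\;e^{-2\pi(N\pm\Re(a))t}.
\]
On $\sB_N$ we have $\Re(x+c)>0$ and $N\pm\Re(a)>0$. So the integrands are
holomorphic there and decay exponentially in $t$, locally uniformly. Thus $R_N$
is holomorphic on $\sB_N$.

Both sides of \eqref{key} are now holomorphic on $\sW\subset\sB_N$, so we may
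assume that $a$ and $c$ are real. The integral in \eqref{lind} is
$\int_{L_+}-\int_{L_-}$. In it substitute
\begin{align*}
\frac{1}{1-e(x)}&=\sum_{-N<k\le0}e(-kx)+\frac{e(Nx)}{1-e(x)}
&&\text{on }L_+,\\
\frac{-1}{1-e(x)}&=\sum_{0<k<N}e(-kx)+\frac{e(-Nx)}{1-e(-x)}
&&\text{on }L_-.
\end{align*}
The integral becomes $R_N+\sum_{|k|<N}I_k$, where
\[
I_k:=\int_{L_\pm}e^{-\lambda_kx}(x+c)^{-s}\,dx,
\]
with the upper sign for $k\le0$ and the lower sign for $k>0$. Since $0<a<1$ we
have $\lambda_k=\mp i|\lambda_k|$. So $y=\lambda_k(x+c)$ runs over the horizontal
ray $z+|\lambda_k|t$, where $z=\lambda_k(c+h)$. Also
$\Log y=\Log\lambda_k+\Log(x+c)$, because $|\arg(x+c)|<\pi/2$. Therefore
\[
I_k=e^{\lambda_kc}\lambda_k^{s-1}\,\Gamma(1-s,z)
=e^{\lambda_kc}(c+h)^{1-s}E\bigl(s,\Log\lambda_k+\Log(c+h)\bigr),
\]
which gives \eqref{key}.
\end{proof}

\section{Continuation along paths and monodromy}

\begin{proof}[Proof of Theorem \ref{main}]
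Let $\gamma$ be a path in $\sX$ starting at $\bx_0$. By compactness it lies in
some $\sB_N$. The right side of \eqref{key} is obtained by substituting the
logarithms
\begin{equation}\label{logs}
\Log\lambda_k\quad(|k|<N),\qquad \Log(c+n)\quad(0\le n<N)
\end{equation}
for the last $3N-1$ variables of a function holomorphic on
$\sB_N\times\CC^{3N-1}$. Indeed $E$ is entire, while $R_N$ and $\Log(c+h)$ are
holomorphic on $\sB_N$. None of the functions $\lambda_k$ and $c+n$ in
\eqref{logs} vanishes on $\sX$, so their logarithms continue along $\gamma$.
Hence so does $\zeta$. By the monodromy theorem we obtain a holomorphic function
$Z$ on the universal cover.

Now let $\tau$ be a loop at $\bx_0$, and choose $N$ so that $\tau$ lies in
$\sB_N$. Continuation along $\tau$ changes the right side of \eqref{key} only
through
\begin{equation}\label{shift}
\Log\lambda_k\mapsto\Log\lambda_k+2\pi ip_k,\qquad
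\Log(c+n)\mapsto\Log(c+n)+2\pi iq_n .
\end{equation}
The winding numbers $p_k$ and $q_n$ are homomorphisms $\pi_1(\sX,\bx_0)\to\ZZ$,
so they vanish when $[\tau]$ is in the commutator subgroup. Such a loop returns
the germ of $\zeta$ to itself, and thus $Z([\tau\gamma])=Z([\gamma])$ for every
$\gamma$. This says that $Z$ descends to the maximal abelian cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Keep $\tau$ and $N$ as above. Then $p_k=0$ for $|k|\ge N$ and $q_n=0$ for
$n\ge N$, because $\tau$ lies in $\sB_N$. Under \eqref{shift} the $n$-th term of
the first sum in \eqref{key} is multiplied by $e(-q_ns)$. By \eqref{period}, the
contribution of the index $k$ in the second sum increases by
\[
(c+h)^{1-s}e^{\lambda_kc}\cdot
\bigl(e(p_ks)-1\bigr)\Gamma(1-s)\,\lambda_k^{s-1}(c+h)^{s-1}.
\]
The powers of $c+h$ cancel, so the germ of $M_{[\tau]}(Z)$ at the base point is
\eqref{monoformula}.
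\end{proof}

\paragraph{\em Remark.}
In \cite{LL2} the monodromy is stated for loops $X_k$ and $Y_n$ that wind once
about $a=k$ and $c=n$ respectively, and with the branch
$-\frac{\pi}{2}<\arg(a-k)<\frac{3\pi}{2}$. For that branch
$\lambda_k^{s-1}=(2\pi)^{s-1}e^{-\pi i(s-1)/2}(a-k)^{s-1}$ on $\sW$. The
reflection formula gives $(e(s)-1)\Gamma(1-s)=2\pi i\,e^{\pi is}/\Gamma(s)$. So
for every $j\in\ZZ$, formula \eqref{monoformula} yields
\begin{align*}
M_{[X_k]^j}(Z)&=-\frac{e(js)-1}{e(s)-1}\cdot
\frac{(2\pi)^se^{\pi is/2}}{\Gamma(s)}\,(a-k)^{s-1}e^{-2\pi ic(a-k)},\\
M_{[Y_n]^j}(Z)&=
\begin{cases}
\bigl(e(-js)-1\bigr)\,e(-na)\,(c-n)^{-s}& \text{if } n\le0,\\
0&\text{if } n\ge1.
\end{cases}
\end{align*}
These are the formulas of \cite[Theorem 4.5]{LL2}. For a word in the $X_k$ and
$Y_n$ the winding numbers are the exponent sums, and \eqref{monoformula} is then
the additivity formula of \cite[Theorem 4.6]{LL2}. One also sees that every
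monodromy function vanishes at $s=0,-1,-2,\dots$.

\section{Concluding remarks}

The integer $N$ in \S4 depends on the whole path and not only on its endpoint.
The identity \eqref{key} describes exactly those branches that can be reached
without leaving $\sB_N$. Different values of $N$ never have to be compared, since
analytic continuation along a given path is unique.

The functional equation played no part in the proof, but the same computation
gives it, in the manner of \cite{Be72}. Take $0<a<1$, $0<c<1$ and $\Re(s)<0$.
Then $f$ is continuous up to the line $\Re(x)=-c$, and we may move the line in
\eqref{lind} there. The poles crossed absorb the finite sum. Now use the infinite
geometric series on the two rays. The $k$-th term has $L^1$-norm
$O(|k-a|^{\Re(s)-1})$, so we may integrate term by term, and the substitution
$y=\lambda_k(x+c)$ gives complete gamma integrals:
\[
\zeta(s,a,c)=\Gamma(1-s)\sum_{k\in\ZZ}\lambda_k^{s-1}e^{\lambda_kc}.
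\]
With the terms $k\le0$ and $k\ge1$ collected separately, this is Lerch's
transformation formula \cite{Le87}. It displays the branching at every $a=k$, but
the factors $e^{\lambda_kc}$ make it diverge as soon as $c$ is not real. The
identity \eqref{key} keeps the branching of finitely many of these terms, which
is all that a single path can detect.

\begin{thebibliography}{99}

\bibitem{Ba06}
E. W. Barnes,
On certain functions defined by Taylor's series of finite radius of convergence,
{\em Proc. London Math. Soc.} (2) {\bf 4} (1906).

\bibitem{Be72}
B. C. Berndt,
Two new proofs of Lerch's functional equation,
{\em Proc. Amer. Math. Soc.} {\bf 32} (1972), 403--408.

\bibitem{BFSS11}
P. L. Butzer, P. J. S. G. Ferreira, G. Schmeisser and R. L. Stens,
The summation formulae of Euler--Maclaurin, Abel--Plana, Poisson, and their
interconnections with the approximate sampling formula of signal analysis,
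{\em Results Math.} {\bf 59} (2011), 359--400.

\bibitem{CG09}
O. Costin and S. Garoufalidis,
Resurgence of the fractional polylogarithms,
{\em Math. Res. Lett.} {\bf 16} (2009), 817--826; arXiv:math/0701743.

\bibitem{Er53}
A. Erd\'elyi et al.,
{\em Higher Transcendental Functions, Vol. I},
McGraw-Hill: New York 1953.

\bibitem{KKY00}
S. Kanemitsu, M. Katsurada and M. Yoshimoto,
On the Hurwitz--Lerch zeta-function,
{\em Aequationes Math.} {\bf 59} (2000), 1--19.

\bibitem{Ko22}
R. Kozuma,
An explicit expression of the Lerch zeta function on maximal domains of
holomorphy, arXiv:2206.09234.

\bibitem{LL2}
J. C. Lagarias and W.-C. W. Li,
The Lerch zeta function II. Analytic continuation,
{\em Forum Math.} {\bf 24} (2012), 49--84; arXiv:1005.4967.

\bibitem{Le87}
M. Lerch,
Note sur la fonction
$\mathfrak{K}(w,x,s)=\sum_{k=0}^\infty e^{2k\pi ix}(w+k)^{-s}$,
{\em Acta Math.} {\bf 11} (1887), 19--24.

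\bibitem{Lin05}
E. Lindel\"of,
{\em Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions},
Gauthier-Villars: Paris 1905.

\bibitem{Li57}
R. Lipschitz,
Untersuchung einer aus vier Elementen gebildeten Reihe,
{\em J. Reine Angew. Math.} {\bf 54} (1857), 313--328.

\bibitem{OD24}
A. B. Olde Daalhuis,
Lerch $\Phi$ asymptotics,
{\em SIGMA} {\bf 20} (2024), Paper 023; arXiv:2311.11886.

\end{thebibliography}
\end{document}
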